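# The exact memory of safety objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colcombet, Fijalkow and Horn showed that the memory of a safety objective is the width of its poset of residuals, provided that the arenas have finite degree or the poset is well founded. Their lower bound needs uncoloured edges. When every edge carries a colour, the width is only an upper bound. We give an exact formula for the memory in this model. It holds for every safety objective, over any alphabet, with no assumption of well-foundedness. It has versions for finite-degree and for vertex-coloured arenas, and it contains the width theorem as the case of a neutral letter. For regular safety objectives, we show that "memory at most $k$" is coNP-complete for $k=2$ and $\Pi_2^p$-complete for every fixed $k\ge3$.

## 1. Introduction

### Previous results

Let $W$ be a safety objective over a finite alphabet, and let $R$ be its set of nonempty left quotients, or *residuals*. The main theorem of Colcombet, Fijalkow and Horn [6] states that the memory of $W$ on arenas of finite degree is the width of $(R,\subseteq)$. It states the same for all arenas when $R$ is well founded.

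In [6], arenas are defined with a colour on every edge. However, the lower-bound game lets Eve choose among *uncoloured* edges. Casares and Ohlmann [3] point out that the characterisation applies only to the model with such $\varepsilon$-edges.

The distinction matters. Casares [2] showed that $\varepsilon$-edges can increase the memory of a Muller condition arbitrarily. The same happens for the safety objective "no letter occurs twice in a row" [3].

The strongest later results are the following.

* Casares and Ohlmann characterise $\varepsilon$-memory, in which uncoloured edges are allowed and do not update the memory. They use universal graphs in general [3], and automata for Boolean combinations of $\Sigma^0_2$ sets [5]. For $\omega$-regular objectives, "$\varepsilon$-memory at most $k$" is in NP [5].
* Bouyer, Fijalkow, Randour and Vandenhove [1] characterise the *chromatic* memory of safety objectives, in which updates see only colours. They assume finite degree or well-foundedness. The corresponding decision problem for regular objectives is NP-complete.
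* Memory $1$ is characterised, and decidable in polynomial time, for all $\omega$-regular objectives [4].

None of these determines the general memory of a safety objective on fully coloured arenas. To my knowledge, no formula or algorithm for it was known, even for regular safety objectives.

### What is new

Theorem A gives the exact memory of every safety objective. It needs no uncoloured edges, no well-foundedness and no finite alphabet. Theorem B recovers the width theorem from it, extends that theorem to ill-founded posets, and finds the optimal factor by which the width can overestimate the memory. Theorem C classifies the complexity of the regular case for every $k$.

Two ideas are taken from [6]: a memory state should under-approximate the current residual, and lower bounds should come from leading several residuals to one vertex. The main new point is that memory can be minimised at each vertex separately. At Eve's vertices this is a domination problem. At Adam's vertices it is a hypergraph colouring problem.

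## 2. Definitions and results

### Games and memory

Let $A$ be a nonempty alphabet of any cardinality. For $L\subseteq A^\omega$ and $u\in A^*$, write
$$Lu=\{x: ux\in L\}$$
for the left quotient. A *safety objective* is a closed set $W\subseteq A^\omega$. This means that $x\in W$ whenever $Wu\neq\emptyset$ for all prefixes $u$ of $x$. We assume $W\ne\emptyset$ and put
$$R=\{Wu:u\in A^*\}\setminus\{\emptyset\},\qquad R_a=\{La:L\in R\}\setminus\{\emptyset\},\qquad R^+=\bigcup_{a\in A}R_a .$$
Thus $R=R^+\cup\{W\}$, and all residuals are closed.

An *arena* has a vertex set $V=V_\exists\sqcup V_\forall$, divided between Eve and Adam, and edges $E\subseteq V\times A\times V$. Every vertex has an outgoing edge. The arena has *finite degree* if every vertex has finitely many outgoing edges. A strategy of Eve *wins $L$ from $v$* if every play from $v$ consistent with it has its colour sequence in $L$.

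A strategy with memory set $M$ consists of an initial state $m_0\in M$, an update map $M\times E\to M$, and a next-move map $V_\exists\times M\to E$.

Let $\mathrm{mem}(W)$ be the least cardinal $\kappa$ such that, in every arena, some strategy with at most $\kappa$ memory states wins $W$ from every vertex from which Eve can win $W$. This is the usual uniform convention, as in [1]. We also treat three variants.

* $\mathrm{mem}^{\rm init}(W)$: the strategy need only win from one given winning vertex. This is the definition in [6].
* $\mathrm{mem}^{\rm root}(W)$: the same, but the given vertex has no incoming edge.
* $\mathrm{mem}^{\rm vert}(W)$: as $\mathrm{mem}(W)$, but with colours on the vertices instead of the edges.

A subscript $\mathrm{fd}$ restricts the definition to arenas of finite degree.

### Two parameters

Let $\emptyset\ne U\subseteq R$.

**Domination.** A *labelling* of $U$ is a map $\lambda:U\to A$ with $L\lambda(L)\neq\emptyset$ for all $L\in U$. Say that $L$ *dominates* $K$ if
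$$L\lambda(L)\subseteq K\lambda(L).$$
Let $\gamma(U,\lambda)$ be the least cardinality of a set $D\subseteq U$ such that every $K\in U$ is dominated by a member of $D$.

**Coherence.** A letter $a$ is *safe* for $U$ if $La\ne\emptyset$ for all $L\in U$. A set $S\subseteq U$ is *coherent in $U$* if, for every safe letter $a$,
$$\text{there is } L\in U \text{ such that } La\subseteq Ka \text{ for all } K\in S.$$
Here $L$ may depend on $a$. Let $\chi(U)$ be the least number of coherent sets that cover $U$.

Both parameters are at most $|U|$, because each residual dominates itself and singletons are coherent. For $X\subseteq R$, define
$$\mu(X)=\sup\big\{\gamma(U,\lambda),\ \chi(U)\ :\ \emptyset\ne U\subseteq X,\ \lambda\text{ a labelling of }U\big\},$$
with $\mu(\emptyset)=0$. Define $\mu_{\rm fin}(X)$ in the same way, using only finite sets $U$.

### Results

**Theorem A.** *Let $W$ be any nonempty safety objective.*

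1. *As cardinals,*
$$\mathrm{mem}(W)=\mu(R),\qquad \mathrm{mem}^{\rm root}(W)=\mu(R^+),\qquad \mathrm{mem}^{\rm vert}(W)=\sup_{a\in A}\mu(R_a).$$
2. *We have $\mu(R^+)\le \mathrm{mem}^{\rm init}(W)\le\min\{\mu(R),\,\mu(R^+)+1\}$. In particular, $\mathrm{mem}^{\rm init}(W)=\mu(R)$ whenever $W\in R^+$.*
3. *On arenas of finite degree, statements 1 and 2 hold with $\mu_{\rm fin}$ in place of $\mu$, all infinite cardinals being identified with $\infty$.*

If $A$ is countable, then $R$ is countable, so every infinite value is $\aleph_0$ and statement 3 loses nothing. The possible gap of one state in statement 2 arises only when $W\notin R^+$ and the initial vertex can be revisited. We do not resolve that boundary case.

A letter $e$ is *neutral* if $Le=L$ for all $L\in R$. Allowing uncoloured edges amounts to adding a neutral letter, which leaves the poset $R$ unchanged and ensures $W\in R^+$.

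Let $\mathrm{width}(R)\in\mathbb N\cup\{\infty\}$ be the supremum of the sizes of the finite antichains of $R$. Let $\mathrm{ci}(U)$ be the least cardinality of a set $D\subseteq U$ such that every member of $U$ contains a member of $D$.

**Theorem B.**

1. *If there is a neutral letter, then $\mathrm{mem}_{\rm fd}(W)=\mathrm{width}(R)$ and $\mathrm{mem}(W)=\sup_{U\subseteq R}\mathrm{ci}(U)$.*
2. *If $A$ is finite, then*
$$\mathrm{mem}_{\rm fd}(W)\le \mathrm{width}(R)\le |A|\cdot\mathrm{mem}_{\rm fd}(W)+1 .$$
3. *The factor $|A|$ is optimal. For all $n,k\ge2$, there is a regular safety objective over $n$ letters with memory $k$ and width at least $nk$.*
4. *If $R$ is not well founded, then $\mathrm{mem}(W)$ is infinite. If $R$ is well founded and $A$ is finite, then $\mathrm{mem}(W)=\mathrm{mem}_{\rm fd}(W)$.*

When $R$ is well founded, $\mathrm{ci}(U)$ is the number of minimal elements of $U$. So Theorem B(1) contains both parts of the theorem of [6].

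A *deterministic safety automaton* is a finite automaton with a partial transition function. It accepts the infinite words on which its run is defined.

**Theorem C.** *Let $W$ be given by a deterministic safety automaton, with the alphabet part of the input. Deciding whether $\mathrm{mem}(W)\le k$ is*

* *in P for $k=1$ (this case was known [4, 6]);*
* *coNP-complete for $k=2$;*
* *$\Pi_2^p$-complete for every fixed $k\ge3$, and also when $k$ is part of the input.*

*For every $\delta>0$, it is NP-hard to approximate $\mathrm{mem}(W)$ within a factor $|R|^{1-\delta}$. All the hardness results also hold for $\mathrm{mem}^{\rm init}$ and $\mathrm{mem}^{\rm root}$.*

So the NP upper bound of [5] does not extend to fully coloured arenas unless $\mathrm{NP}=\mathrm{coNP}$, even for safety objectives.

### Separated families

A finite family $(L_i,a_i)_{i=1}^n$ of residuals and letters is *separated* if
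$$L_ia_i\neq\emptyset\ \text{ for all } i,\qquad L_ia_i\not\subseteq L_ja_i\ \text{ for all } i\ne j .$$
The $L_i$ are then distinct. Let $s(X)$ be the supremum of the sizes of the separated families with all $L_i\in X$.

**Lemma 1.** *The supremum of $\gamma(U,\lambda)$ over finite $U\subseteq X$ and all labellings $\lambda$ equals $s(X)$.*

*Proof.* Given a separated family of size $n$, take $U=\{L_1,\dots,L_n\}$ and $\lambda(L_i)=a_i$. Each element dominates only itself, so $\gamma(U,\lambda)=n$.

Conversely, let $\{L_1,\dots,L_n\}$ be a smallest dominating set for some $(U,\lambda)$, and put $a_i=\lambda(L_i)$. By minimality, for each $i$ some $K_i\in U$ is dominated by $L_i$ and by no other $L_j$. Then $\emptyset\ne L_ia_i\subseteq K_ia_i$, while $L_ia_i\not\subseteq K_ja_i$ for $j\ne i$. Hence $(K_i,a_i)_i$ is separated. ∎

## 3. Upper bounds

A *tree* is a nonempty prefix-closed subset of $A^*$. For $T\subseteq A^*$, put $Ta=\{u:au\in T\}$. We identify each residual with the tree of its finite prefixes. This identification respects quotients. It also preserves and reflects inclusion, since residuals are closed.

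Fix an arena. An *invariant* is a family $(U_v)_{v\in V}$ of sets of trees such that, for every $T\in U_v$:

* if $v\in V_\exists$, then $Ta\in U_{v'}$ for some edge $(v,a,v')$;
* if $v\in V_\forall$, then $Ta\in U_{v'}$ for every edge $(v,a,v')$.

Given an invariant, a *rule at $v$* uses one outgoing edge if $v\in V_\exists$, and all outgoing edges if $v\in V_\forall$. To each edge $e=(v,a,v')$ that it uses, it assigns a *target* $N_e\in U_{v'}$. The rule *serves* $T$ if $N_e\subseteq Ta$ for every such edge.

A rule that serves $T$ also serves every superset of $T$. No rule serves the empty set. A set of rules *serves $U_v$* if each member of $U_v$ is served by one of them.

**Lemma 2 (gluing).** *Let $\kappa\ge1$. Suppose that at each vertex $v$ we are given at most $\kappa$ rules serving $U_v$. At some vertices $v$, let $I_v\in R$ be a residual served by one of the given rules. Then one strategy with $\kappa$ memory states wins $I_v$ from $v$ for all these vertices.*

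*Proof.* Take a set $M$ of size $\kappa$ and $m_0\in M$. At each vertex with at least one given rule, list the rules as $r(v,m)$ for $m\in M$, allowing repetitions. Arrange that $r(v,m_0)$ serves $I_v$ wherever $I_v$ is specified.

At $v\in V_\exists$ in state $m$, Eve takes the edge used by $r(v,m)$. When an edge $e=(v,a,v')$ used by $r(v,m)$ is traversed, she updates $m$ to some $m'$ such that $r(v',m')$ serves $N_e$. Such an $m'$ exists because $N_e\in U_{v'}$. All remaining values of the two maps are arbitrary.

Consider a consistent play from $v_0$, and let $I=I_{v_0}$. We claim that if a prefix with colour word $u$ ends at $v$ in state $m$, then $r(v,m)$ serves $Iu$.

This holds for the empty prefix. Suppose it holds at $(v,m)$. The next edge $e=(v,a,v')$ is used by $r(v,m)$, so $N_e\subseteq Iua$. The next rule serves $N_e$, hence also $Iua$. This proves the claim.

Therefore $Iu\ne\emptyset$ for every prefix $u$. Since $I$ is closed, the colour sequence of the play lies in $I$. ∎

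**Lemma 3.** *If $(U_v)$ is an invariant with all $U_v\subseteq R$, then each $U_v$ is served by at most $\mu(U_v)$ rules.*

*Proof.* We may assume $U_v\ne\emptyset$.

Let $v\in V_\exists$. For each $L\in U_v$, choose an edge $(v,\lambda(L),v_L)$ with $L\lambda(L)\in U_{v_L}$. This defines a labelling $\lambda$. The rule that uses this edge, with target $L\lambda(L)$, serves every residual dominated by $L$. So $\gamma(U_v,\lambda)$ rules suffice.

Let $v\in V_\forall$, and let $S$ be coherent in $U_v$. For each edge $e=(v,a,v')$, the letter $a$ is safe for $U_v$, by invariance. Choose $L\in U_v$ with $La\subseteq Ka$ for all $K\in S$, and put $N_e=La$. Invariance gives $N_e\in U_{v'}$. These targets form one rule that serves all of $S$. So $\chi(U_v)$ rules suffice. ∎

### Finite degree

Give $2^{A^*}$ the product topology, which is compact and Hausdorff. The trees form a closed subset. The maps $T\mapsto Ta$ are continuous. For each $N$, the set $\{T:T\subseteq N\}$ is closed. A bar denotes closure.

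**Lemma 4.** *Suppose that the arena has finite degree, and let $(U_v)$ be an invariant with all $U_v\subseteq R$. Then $(\overline{U_v})$ is an invariant. If $\mu_{\rm fin}(U_v)\le k<\infty$, then $\overline{U_v}$ is served by at most $k$ rules for this new invariant.*

*Proof.* For an edge $e=(v,a,v')$, the set
$$C_e=\{T\in\overline{U_v}: Ta\in\overline{U_{v'}}\}$$
is closed. If $v\in V_\exists$, then $U_v$ lies in the finite union of these sets. If $v\in V_\forall$, it lies in their intersection. In both cases the same holds for $\overline{U_v}$. This proves invariance.

Now fix $v$ with $U_v\neq\emptyset$ and $\mu_{\rm fin}(U_v)\le k$. Let $B$ be the finite set of colours on the edges leaving $v$.

*Step 1: approximation.* For each finite $F\subseteq\overline{U_v}$, there is an injection $T\mapsto T^\circ$ from $F$ to $U_v$ such that, for all $T,K\in F$ and $a\in B$,
$$Ta\ne\emptyset\ \Rightarrow\ T^\circ a\ne\emptyset,\qquad\quad T^\circ a\subseteq K^\circ a\ \Rightarrow\ Ta\subseteq Ka. \tag{1}$$

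To see this, choose a finite set $Z$ of words that contains:

* the letters of $B$;
* a word distinguishing each pair of members of $F$;
* a word $au\in T\setminus K$ whenever $T,K\in F$, $a\in B$ and $Ta\not\subseteq Ka$.

By the definition of closure, some $T^\circ\in U_v$ agrees with $T$ on $Z$. This choice is injective and satisfies (1).

Define separated families of trees as for residuals. By (1) and Lemma 1, every separated family in $\overline{U_v}$ with letters in $B$ has size at most $k$.

*Step 2: finite bases.* Let $a\in B$, and let $C\subseteq\overline{U_v}$ be closed, with $Ta\neq\emptyset$ for all $T\in C$. We claim that $C$ has an *$a$-basis*: a finite $D\subseteq C$ such that every $K\in C$ has some $T\in D$ with $Ta\subseteq Ka$.

The set $Ca=\{Ta:T\in C\}$ is compact. By the finite intersection property, every nonempty chain in $Ca$ has a lower bound in $Ca$. By Zorn's lemma, every member of $Ca$ contains a minimal member.

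Distinct minimal members $T_1a,\dots,T_na$ give a separated family $(T_i,a)_i$. By Step 1, there are at most $k$ minimal members. Take one preimage of each to form $D$.

*Step 3: $v\in V_\exists$.* For each edge $e=(v,a,v')$, take an $a$-basis $D_e$ of $C_e$. Consider the rules that use $e$ with target $Ta$, for $T\in D_e$. There are finitely many of them, and together they serve $\overline{U_v}=\bigcup_e C_e$.

Take a minimal subfamily that still serves $\overline{U_v}$. Let its rules have colours $a_1,\dots,a_n$ and targets $N_1,\dots,N_n$. By minimality, for each $i$ some $K_i\in\overline{U_v}$ is served by rule $i$ alone. Then $\emptyset\neq N_i\subseteq K_ia_i$, and $N_i\not\subseteq K_ja_i$ for $j\ne i$. So $(K_i,a_i)_i$ is separated, and $n\le k$.

*Step 4: $v\in V_\forall$.* By invariance, $Ta\ne\emptyset$ for all $T\in\overline{U_v}$ and $a\in B$. For each $a\in B$, take an $a$-basis $D_a$ of $\overline{U_v}$. Define the *type* of $K\in\overline{U_v}$ to be
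$$\{(a,T): a\in B,\ T\in D_a,\ Ta\subseteq Ka\}.$$
There are finitely many types. Choose a finite $F\subseteq\overline{U_v}$ that contains every $D_a$ and a tree of each type that occurs.

Apply Step 1 to $F$. Since $\chi(F^\circ)\le k$, we can cover $F$ by at most $k$ sets $S$ such that $S^\circ$ is coherent in $F^\circ$.

Fix such an $S$ and a letter $a\in B$. This letter is safe for $F^\circ$. By coherence and (1), some $T\in F$ satisfies $Ta\subseteq Ka$ for all $K\in S$. Since $D_a$ is an $a$-basis, we may choose this $T$ in $D_a$. Call it $T_{S,a}$.

Assign the target $T_{S,a}\,a\in\overline{U_{v'}}$ to each edge $(v,a,v')$. The resulting rule serves every member of $S$. Whether it serves a tree depends only on the type of that tree. Every type is represented in $F$, so these at most $k$ rules serve $\overline{U_v}$. ∎

### The upper bounds of Theorem A

Let
$$\mathrm{Win}_v=\{L\in R:\text{Eve can win }L\text{ from }v\}.$$
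Suppose that a strategy wins $L$ from $v$ and allows $(v,a,v')$ as the first edge. Then its continuation wins $La$ from $v'$, and $La\in R_a$. Hence both $(\mathrm{Win}_v)$ and $(\mathrm{Win}_v\cap R^+)$ are invariants.

Apply Lemmas 3 and 2 with the following choices.

* **For $\mathrm{mem}$.** Take $U_v=\mathrm{Win}_v$, and $I_v=W$ whenever $W\in\mathrm{Win}_v$. This gives the bound $\mu(R)$, which therefore also bounds $\mathrm{mem}^{\rm init}$.
* **For $\mathrm{mem}^{\rm init}$, with winning vertex $v_0$.** Take $U_v=\mathrm{Win}_v\cap R^+$ and $I_{v_0}=W$. At $v_0$, add one rule serving $W$. It uses the first edges allowed by a winning strategy, with target $Wa$ on an edge of colour $a$. This gives $\mu(R^+)+1$.
* **For $\mathrm{mem}^{\rm root}$.** Take $U_{v_0}=\{W\}$, $I_{v_0}=W$, and $U_v=\mathrm{Win}_v\cap R^+$ elsewhere. This is an invariant because no edge enters $v_0$. Since $\mu(\{W\})=1$, it gives $\mu(R^+)$.
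* **For $\mathrm{mem}^{\rm vert}$, with vertex colouring $c$.** Give each edge the colour of the vertex it enters. Winning $W$ from $v$ in the original arena is the same as winning $Wc(v)$ from $v$ in the new one. Take the invariant $U_v=\mathrm{Win}_v\cap R_{c(v)}$, and $I_v=Wc(v)$ at winning vertices. This gives $\sup_a\mu(R_a)$.

For finite degree, use Lemma 4 in place of Lemma 3. There is nothing to prove when the claimed bound is $\infty$. ∎

## 4. Lower bounds

A *test* for $U\subseteq R$ is a tree-shaped arena from whose root $z$ Eve can win every $L\in U$. Its *cost* is the least cardinality of a set of strategies such that each $L\in U$ is won from $z$ by one of them.

When we say that a player *chooses a word* from a set, we mean that the vertex has one outgoing infinite path spelling each word of the set. These paths share only their first vertex.

**Lemma 5.** *Let $\emptyset\ne U\subseteq R$, and let $\lambda$ be a labelling of $U$. There are tests for $U$ of cost at least $\gamma(U,\lambda)$ and of cost at least $\chi(U)$. If $U$ is finite, they have finite degree.*

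*Proof.* **Domination.** The root $z$ belongs to Eve. For each $L\in U$, it has an edge of colour $\lambda(L)$ to a vertex $z_L$ of Adam. There Adam chooses a word from a nonempty set $X_L\subseteq L\lambda(L)$.

For each $K\in U$ not dominated by $L$, include in $X_L$ a word outside $K\lambda(L)$. If $U$ is finite, $X_L$ can be taken finite.

A strategy of Eve is a choice of $L$. It wins exactly those $K\in U$ that $L$ dominates, and these include $L$. So this is a test of cost $\gamma(U,\lambda)$.

**Coherence.** If $U$ is coherent, then $\chi(U)=1$ and the first test suffices. Suppose that it is not.

For each incoherent $S\subseteq U$, choose a safe letter $a_S$ that witnesses incoherence. For every $L\in U$, there is then a word
$$x_{S,L}\in La_S\setminus\bigcap_{K\in S}Ka_S .$$
The root $z$ belongs to Adam. For each incoherent $S$, it has an edge of colour $a_S$ to a vertex $z_S$ of Eve. There she chooses a word from $\{x_{S,L}:L\in U\}$.

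Eve wins $L\in U$ by choosing $x_{S,L}$ at each $z_S$. So this is a test, and it has finite degree if $U$ is finite.

Fix any strategy, and let $S$ be the set of members of $U$ that it wins. If $S$ were incoherent, Adam could move to $z_S$. Eve's answer would lie outside $Ka_S$ for some $K\in S$, which is a contradiction. So every strategy wins a coherent set, and the cost is at least $\chi(U)$. ∎

### The lower bounds of Theorem A

Take a test for $U$. For each $L\in U$, choose a word $u_L$ with $Wu_L=L$. Attach a new path that spells $u_L$ and ends at $z$. If $u_L$ is empty, this path is just $z$. Eve can win $W$ from the first vertex of each path.

Suppose that one strategy with memory set $M$ wins from all these vertices. Let $m_L$ be its state at the end of the path for $L$. Restarted at $z$ in state $m_L$, the strategy wins $L$. There are at most $|M|$ such restarted strategies, so $|M|$ is at least the cost of the test. By Lemma 5, $\mathrm{mem}(W)\ge\mu(R)$.

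If $U\subseteq R^+$, choose every $u_L$ nonempty. Merge the first vertices of the paths into one vertex of Adam. It has no incoming edge, and Eve wins from it. Hence
$$\mathrm{mem}^{\rm init}(W)\ge\mathrm{mem}^{\rm root}(W)\ge\mu(R^+).$$

If $U\subseteq R_a$, choose every $u_L$ to end in $a$. Give $z$ the colour $a$, and give each other vertex of the test the colour of its unique incoming edge. Attach paths ending at $z$ whose vertex colours spell the words $u_L$. The same argument gives $\mathrm{mem}^{\rm vert}(W)\ge\mu(R_a)$.

For finite $U$, all these arenas have finite degree. This gives the lower bounds with $\mu_{\rm fin}$ and completes the proof of Theorem A. ∎

## 5. Comparison with the width: proof of Theorem B

We first note that
$$\gamma(U,\lambda)\le\mathrm{ci}(U),\qquad \chi(U)\le \mathrm{ci}(U). \tag{2}$$
Indeed, suppose that every member of $U$ contains a member of $D\subseteq U$. Then $D$ is dominating. Also, the sets $\{K\in U:K\supseteq L\}$ for $L\in D$ are coherent and cover $U$.

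For finite $U$, $\mathrm{ci}(U)$ is the number of minimal elements. Its supremum over finite $U\subseteq R$ is therefore $\mathrm{width}(R)$.

**Statement 1.** If $\lambda$ is constantly equal to a neutral letter, then domination is inclusion. So $\gamma(U,\lambda)=\mathrm{ci}(U)$. Combine this with (2) and Theorem A.

**Statement 2.** The first inequality follows from (2). An antichain $L_1a,\dots,L_na$ in $R_a$ gives a separated family $(L_i,a)_i$. Hence
$$\mathrm{width}(R_a)\le s(R)\le\mathrm{mem}_{\rm fd}(W).$$
The second inequality follows because $R=\{W\}\cup\bigcup_aR_a$.

**Statement 3.** Let $A=\{b_1,\dots,b_n\}$ and $w=b_1^kb_2^k\cdots b_n^kb_1$. For a nonempty suffix $t$ of $w$, let $L_t$ be the set of infinite words that do not begin with $t$. Take $W=L_w$. Its residuals are the sets $L_t$ and $A^\omega$.

We have $L_t\subseteq L_{t'}$ exactly when $t$ is a prefix of $t'$. The $nk$ suffixes of length at least two all end in $b_nb_1$, which occurs only once in $w$. So none of them is a prefix of another, and the width is at least $nk$.

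For a letter $a$, put
$$Q_a=\{L\in R:\emptyset\ne La\ne A^\omega\}.$$
This set consists of the $k$ residuals $L_t$ such that $|t|\ge2$ and $t$ begins with $a$. The sets $Q_a$ are disjoint. The family $(L,a)_{L\in Q_a}$ is separated, so $s(R)\ge k$.

Consider a separated family $(K_i,a_i)_i$ of size at least three. For $j\neq i$ we have $K_ja_i\ne A^\omega$, so $K_j=L_t$ for a suffix $t$ beginning with $a_i$. Given two indices, applying this with a third index $j$ shows that their letters agree. So all the $a_i$ equal one letter $a$, and all the $K_i$ lie in $Q_a$. Since $k\ge 2$, we conclude that $s(R)=k$.

Finally, colour $R$ with $k$ colours, injectively on each $Q_a$. Fix $U$ and a letter $a$ safe for $U$. Each colour class of $U$ has at most one member $L$ with $La\neq A^\omega$. So the colour classes are coherent, and $\chi(U)\le k$. By Lemma 1 and Theorem A, $\mathrm{mem}(W)=\mathrm{mem}_{\rm fd}(W)=k$.

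For example, the binary objective "do not begin with $aabba$" has memory $2$, although it has four pairwise incomparable residuals.

**Statement 4.** Suppose that $L_0\supsetneq L_1\supsetneq\cdots$ in $R$. Let $\lambda(L_i)$ be the first letter of a word in $L_i\setminus L_{i+1}$. Then $L_i$ dominates no $L_j$ with $j>i$. So no finite subset of the chain dominates it, and $\mu(R)$ is infinite.

Now let $A$ be finite and $R$ well founded. If the width is infinite, then both memories equal $\aleph_0$, by statement 2.

Otherwise, each nonempty $U\subseteq R$ has a finite set $U_0$ of minimal elements, and every member of $U$ contains one of them. A set that dominates $U_0$ then dominates $U$. The sets $U$ and $U_0$ have the same safe letters, so the upward closure in $U$ of a coherent subset of $U_0$ is coherent in $U$. Thus
$$\gamma(U,\lambda)\le\gamma(U_0,\lambda|_{U_0}),\qquad \chi(U)\le\chi(U_0),$$
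and $\mu(R)=\mu_{\rm fin}(R)$. ∎

## 6. Complexity: proof of Theorem C

### Upper bounds

From the automaton, one computes in polynomial time the set $R$, the maps $L\mapsto La$, and the inclusion order. Domination and coherence can then be checked in polynomial time.

By Theorem A, $\mathrm{mem}(W)\le k$ holds exactly when, for all $(U,\lambda)$, there exist a dominating set of size at most $k$ and a cover by at most $k$ coherent sets. We may assume $k\le|R|$, so this is a $\Pi_2^p$ condition.

For $k=1$, two incomparable residuals give a separated pair: use the first letters of words witnessing the two non-inclusions. Together with (2), this shows that the memory is $1$ exactly when $R$ is a chain.

For $k=2$, first check in polynomial time that there is no separated triple. Suppose that there is none. Then, for each $U$ and each safe letter $a$, the set $\{La:L\in U\}$ has at most two minimal elements.

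Suppose that $a$ witnesses the incoherence of a set $S$. Then there are exactly two minimal elements $N_1,N_2$, and there are $K_1,K_2\in S$ with $N_i\not\subseteq K_ia$ for $i=1,2$. The pair $\{K_1,K_2\}$ is already incoherent.

So $\chi(U)$ is the chromatic number of the graph of incoherent pairs in $U$. The condition $\chi(U)\le2$ is therefore checkable in polynomial time for each $U$, and the problem is in coNP.

### Encoding graphs

A *paired graph* is a finite simple graph $H$ on a set $Q$ with $|Q|\ge2$, together with some disjoint pairs $\{x,\bar x\}$ of *partners*. We require the set of all paired vertices to be independent.

A set $U\subseteq Q$ is *admissible* if it contains no two partners. Let $\chi^*(H)$ be the largest chromatic number of an induced subgraph $H[U]$ with $U$ admissible.

**Lemma 6.** *From a paired graph $H$, one can construct in polynomial time a deterministic safety automaton for an objective $W$ with $|R|=|Q|+1$ and $W\in R^+$, such that*
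$$\chi^*(H)\le\mathrm{mem}(W)\le\max\{3,\chi^*(H)\}.$$
*If every two partners are at distance at least $4$ in $H$, then $\mathrm{mem}(W)=\max\{2,\chi^*(H)\}$.*

*Proof.* Fix distinct $p,p'\in Q$. The states are $Q\cup\{\top\}$, and $p$ is initial. Every transition not specified below leads to $\top$. The letters are as follows.

* For each $q\in Q$, the letter $\mathrm{go}_q$ sends $p$ to $q$.
* For each $q\in Q$, the letter $\mathrm{stop}_q$ is undefined on $q$.
* For each edge $xy$, oriented arbitrarily, an *edge letter* sends $x$ to $p$ and $y$ to $p'$. If an endpoint has a partner, the letter is undefined on that partner. At most one endpoint has a partner.

All states are reachable, and $\top$ accepts $A^\omega$. The stop letters show that the languages of the states in $Q$ are nonempty and pairwise incomparable. So we may identify $R$ with $Q\cup\{\top\}$, and $s(R)\ge2$. The letter $\mathrm{go}_p$ shows that $W\in R^+$.

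The *support* of a letter is the set of states that it does not send to $\top$, including states on which it is undefined. Go and stop letters have supports of size one. The support of an edge letter is either two adjacent unpaired vertices, or a set $\{x,\bar x,y\}$ with $y$ unpaired and adjacent to $x$ or $\bar x$.

*Coherence.* Fix $U\subseteq R$ and a letter $a$ safe for $U$. If $U$ meets the support of $a$ in at most one state, then $\{La:L\in U\}$ has a least element. In that case $a$ imposes no constraint on coherent sets.

Otherwise, $a$ is the letter of an edge $xy$ with $x,y\in U$, and neither endpoint has its partner in $U$. Conversely, the letter of every such edge is safe. It imposes exactly the constraint that a coherent set cannot contain both $x$ and $y$.

Let $U'$ be obtained from $U$ by deleting $\top$ and both members of every pair contained in $U$. The constraints are exactly the edges of $H[U']$. The set $U'$ is admissible, and $U'=U$ when $U$ is admissible. Therefore
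$$\max_U\chi(U)=\chi^*(H),\qquad\text{and so}\qquad \mathrm{mem}(W)=\max\{s(R),\chi^*(H)\}.$$

*Separated families.* Let $(q_i,a_i)_{i=1}^n$ be separated, with $n\ge3$. Each $q_j$ lies in the support of $a_i$ for all $i\ne j$. So all the $a_i$ are edge letters, all the $q_j$ lie in $Q$, and $n\le4$.

If $n=4$, every three of the $q_j$ form a support, and so contain exactly one unpaired vertex. Summing over the four triples counts each unpaired vertex three times and gives a total of four, which is impossible. Hence $s(R)\le3$, and the first claim follows.

Now suppose that partners are at distance at least $4$, and let $n=3$. Any two of the $q_j$ lie in a common support. In particular, any two paired vertices among them are partners. There are three cases.

* *None is paired.* Then the three vertices form a triangle.
* *Exactly one, $x$, is paired.* The other two are adjacent, and each is adjacent to $x$ or $\bar x$. By the distance assumption, they are adjacent to the same one. Again $H$ contains a triangle.
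* *They are $x,\bar x,y$.* The letter attached to $x$ is defined on $x$ and has $\bar x,y$ in its support. It must be the letter of the edge $xy$. By symmetry, $\bar xy$ is also an edge. This contradicts the distance assumption.

A triangle is admissible, since partners are not adjacent. So $s(R)=3$ implies $\chi^*(H)\ge3$, which proves the second claim. ∎

Since $W\in R^+$, Theorem A gives $\mathrm{mem}(W)=\mathrm{mem}^{\rm init}(W)=\mathrm{mem}^{\rm root}(W)$ for all these objectives.

### Hardness for $k=2$

We adapt the reduction for paths avoiding forbidden pairs [7]. Let $\varphi$ be a 3-CNF formula with $r$ variables and $m$ clauses. Take junction vertices $j_0,\dots,j_{r+m}$. Between consecutive junctions, place one block of internally disjoint paths, with one block for each variable and one for each clause.

* A variable block has two paths, one for each truth value.
* A clause block has one path for each literal of the clause.

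Every path has length $12m+4$. Finally, add the edge $j_{r+m}j_0$.

For each occurrence of a literal, pair a vertex on its clause path with a vertex on the variable path that makes the literal false. Use distinct vertices, at positions in $\{4,8,\dots,12m\}$ along the paths. Any two paired vertices are then at distance at least $4$.

Without the last edge the graph is bipartite. So its odd cycles are exactly the cycles made of that edge and one path from each block. The vertex set of such a cycle is admissible exactly when every chosen literal is true under the chosen assignment.

Hence $\chi^*(H)\ge3$ exactly when $\varphi$ is satisfiable. By Lemma 6, $\mathrm{mem}(W)\le2$ exactly when $\varphi$ is unsatisfiable.

### Hardness for $k\ge3$

Deciding the truth of $\forall\vec x\,\exists\vec y\,\varphi$, with $\varphi$ in 3-CNF, is $\Pi_2^p$-complete [9].

The standard reduction from 3-SAT to 3-colourability [8] produces a graph $H_0$ with a triangle $\mathbf t,\mathbf f,\mathbf b$ and, for each variable, a vertex adjacent to $\mathbf b$. Fix the colours of the triangle. An assignment of the colours of $\mathbf t$ and $\mathbf f$ to the variable vertices extends to a proper 3-colouring exactly when it satisfies $\varphi$.

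For each universal variable $x$, add two partners $t_x$ and $f_x$. Join $t_x$ to $\mathbf t,\mathbf b,x$, and join $f_x$ to $\mathbf f,\mathbf b,x$. A 3-colouring of $H_0$ extends to $t_x$ exactly when $x$ is true. It extends to $f_x$ exactly when $x$ is false.

The maximal admissible sets consist of the vertices of $H_0$ and one vertex from each pair. So $\chi^*(H)\le3$ exactly when the quantified formula is true.

Now add $k-3$ unpaired vertices, each adjacent to all other vertices. This increases $\chi^*$ by exactly $k-3$. By Lemma 6, the resulting objective has memory at most $k$ exactly when the formula is true.

### Inapproximability

If $H$ has at least one edge and no pairs, Lemma 6 gives an objective with $|Q|+1$ residuals whose memory equals the chromatic number of $H$. For every $\delta>0$, it is NP-hard to approximate the chromatic number within a factor $|Q|^{1-\delta}$ [10]. This completes the proof of Theorem C. ∎

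**Remark.** Neither parameter can be dropped from the formula, and neither is bounded in terms of the other.

For a triangle-free graph without pairs, the proof of Lemma 6 gives $s(R)=2$. The value $\max_U\chi(U)$ is then the chromatic number, which can be arbitrarily large.

For $W=\{a^\omega:a\in A\}$ with $A$ finite, the family $(\{a^\omega\},a)_{a\in A}$ is separated, so $s(R)\ge|A|$. Here every $U$ either has a least element or has no safe letter, so $\chi(U)=1$.
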